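\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Massive sets of integers are piecewise Bohr}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $A\subset\Z$ is massive if every sequence in $\ell^2(A)$ is dominated by the Fourier coefficients of a continuous function with spectrum in $A$. We study how sparse such a set can be. We prove that every infinite massive set contains the intersection of a Bohr set with a union of arbitrarily long intervals. In particular, it has positive upper Banach density. We also show that every ergodic system generated by a massive set is a coding of a compact group rotation. Both conclusions hold for the symbols of idempotent Fourier multipliers of weak type $(1,1)$.
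\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\T=\R/\Z$ carry its Haar probability measure, put $e(t)=e^{2\pi i t}$, and write
$$\hat f(n)=\int_\T f(t)e(-nt)\,dt.$$
For $A\subset \Z$, the spaces $C_A$ and $L^\infty_A$ consist of the continuous and the bounded functions, respectively, whose Fourier coefficients vanish outside $A$. These coefficients belong to $\ell^2(A)$. The set $A$ is \emph{massive} if nothing more can be said about their size, that is, if for each $(a_n)\in\ell^2(A)$ some $f\in C_A$ satisfies
$$|\hat f(n)|\ge |a_n|,\qquad n\in A.$$

The theorem of de Leeuw, Kahane and Katznelson \cite{DKK} is the statement that $\Z$ is massive. Kislyakov extended it to the half-line \cite{K1} and then to many infinite unions of intervals \cite{K2}. Kulikov, Saucedo and Tikhonov \cite{KST} recently asked whether a sparse set can be massive, and settled the question for one family: if $0<r_n<2^{n-10}$ is increasing, then $\bigcup_n[2^n-r_n,2^n+r_n]$ is massive exactly when $\inf_n 2^{-n}r_n>0$. We take up their question with no assumption on the shape of the set.

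\begin{problem}\label{problem}
How sparse can an infinite massive set be, and what arithmetic structure must it have?
\end{problem}

We need some terminology. The \emph{upper Banach density} of $A$ is
$$d^*(A)=\lim_{L\to\infty}\ \max_{n\in\Z}\frac{|A\cap(n,n+L]|}{L}.$$
A \emph{Bohr set} of rank $r$ is a set
\begin{equation}\label{bohrset}
\{n\in\Z:\ \|(n-n_0)\alpha_i\|<\eps,\ i=1,\dots,r\},
\end{equation}
where $n_0\in\Z$, $\alpha_i\in\T$, $0<\eps\le\frac12$, and $\|\cdot\|$ is the distance to the nearest integer. A set is \emph{thick} if it contains arbitrarily long intervals. It is \emph{piecewise Bohr} if it contains the intersection of a Bohr set and a thick set; see \cite{BFW}. Bohr sets have bounded gaps, so a piecewise Bohr set has uniformly bounded gaps on arbitrarily long intervals. Our main result is the following.

\begin{theorem}\label{main}
Every infinite massive set $A\subset\Z$ is piecewise Bohr. In particular, $d^*(A)>0$.

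More precisely, if $A$ is infinite and not piecewise Bohr, then there is a sequence $(a_n)\in\bigcap_{p>1}\ell^p(A)$ such that no $f\in L^\infty_A$ satisfies $|\hat f(n)|\ge|a_n|$ for all $n\in A$.
\end{theorem}

Thus no infinite set of upper Banach density zero is massive. Neither is any infinite set of squarefree numbers, since gaps of any given length between squarefree numbers recur periodically.

The obstruction is always the same. It is an analogue of Bohr's inequality \cite{Bohr}, which bounds the sum of the moduli of the prime coefficients of a Dirichlet series by its supremum norm. This inequality characterizes the sets that are not piecewise Bohr.

\begin{theorem}\label{characterization}
For $E\subset\Z$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $E$ is not piecewise Bohr.
\item For every infinite $A\subset E$, every $k\ge2$ and every $\eps>0$ there are distinct $x_1,\dots,x_k\in A$ such that
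\begin{equation}\label{bohrineq}
\sum_{j=1}^k|\hat f(x_j)|\le(1+\eps)\|f\|_\infty\qquad\text{for all } f\in L^\infty_A.
\end{equation}
\end{enumerate}
\end{theorem}

Theorem \ref{main} finds structure somewhere in $A$. The next theorem describes the statistics of all of $A$. Let $X_A\subset\{0,1\}^\Z$ be the closure of the set of translates of $1_A$, and let $T$ be the shift, $(T\xi)(n)=\xi(n+1)$.

\begin{theorem}\label{structure}
Let $A$ be massive and let $\mu$ be an ergodic $T$-invariant probability measure on $X_A$. Then there are a compact metrizable abelian group $Z$, an element $\alpha\in Z$ generating a dense subgroup, and an open set $W\subset Z$ whose boundary has Haar measure zero, such that $\mu$ is the distribution of the sequence
$$\big(1_W(z+n\alpha)\big)_{n\in\Z}$$
when $z$ is Haar distributed. In particular, $X_A$ has zero topological entropy.
\end{theorem}

For example, a random subset of $\Z$ of density $\frac12$ is almost surely thick, but it is almost surely not massive.

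The proofs also apply to multipliers. By Helson's theorem \cite{Helson}, $1_A$ is a multiplier of $L^1$ if and only if $A$ differs from a periodic set by a finite set. Multipliers of weak type $(1,1)$ are much more plentiful, as the half-line already suggests. They map $L^1$ to $L^p$ for $p<1$, and the sets carrying such multipliers were studied by Kwapie\'n and Pe{\l}czy\'nski \cite{KP}. We obtain a counterpart of the necessity part of Helson's theorem for them.

\begin{corollary}\label{multipliers}
Suppose that an infinite set $A\subset\Z$ satisfies one of the following conditions.
\begin{enumerate}[\rm(a)]
\item Some Fourier multiplier bounded from $L^1(\T)$ to $L^p(\T)$, $0<p<1$, has a symbol which vanishes outside $A$ and has modulus at least $1$ on $A$.
\item The dual space of $C_A$ has finite cotype.
\end{enumerate}
Then $A$ is piecewise Bohr and the conclusion of Theorem \ref{structure} holds.
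\end{corollary}

By Bourgain's theorem \cite{Bourgain}, condition (b) holds whenever $C_A$ is isomorphic to a quotient of the disc algebra.

Neither the Bohr set nor the thick set can be removed from Theorem \ref{main}, and Banach density cannot be replaced by upper density. This is shown by the following examples, which need only classical methods.

\begin{proposition}\label{examples}
Every Bohr set of rank one is massive. Every thick set contains an infinite massive set $A$, which can be chosen so that $|A\cap[-N,N]|$ tends to infinity as slowly as we please.
\end{proposition}

We now describe the methods. A Riesz product argument, of the same kind as in \cite[Section 2]{KST}, shows that a massive set has a purely combinatorial property. This property is a translation invariant variant of the arithmetic connectedness of Green and Sanders \cite{GS}, who used it to find a subset of small doubling in a finite set. Small doubling alone says nothing about density in $\Z$. To get density, we show that the difference sets obtained at different scales converge to an \emph{infinite} approximate subgroup of $\Z$. Such a set has bounded gaps, by the one-dimensional case of a theorem of Schreiber (see \cite{Fish}). We then apply the Host--Kra structure theorem. An argument modelled on the work of Lebedev and Olevski\u{\i} \cite{LO} on idempotent multipliers on the line shows that $A$ is coded by an open set in an inverse limit of nilsystems. Finally, quadratic patterns along the fibres eliminate all nilpotent structure of step greater than one.

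Section \ref{sec2} reduces the necessary conditions to two statements about connected sets, which are proved in Sections \ref{sec3} and \ref{sec4}. Section \ref{sec5} contains the remaining implication of Theorem \ref{characterization}, the examples, and a question that we leave open.

\section{Proof of Theorems \ref{main} and \ref{structure}}\label{sec2}

For $k\ge2$ let $\be_1,\dots,\be_k$ be the standard basis of $\Z^k$, and put
$$F_k=\Big\{m\in\Z^k:\ \sum_{j}m_j=1,\ \max_j|m_j|\le k\Big\},\qquad F_k^*=F_k\setminus\{\be_1,\dots,\be_k\}.$$
Every $m\in F_k^*$ has at least two non-zero entries. We call $x\in A^k$ \emph{isolated} if
$$m\cdot x\notin A\qquad\text{for all } m\in F_k^*.$$
The set $A$ is \emph{$k$-connected} if it has no isolated $k$-tuple, and \emph{connected} if it is $k$-connected for some $k\ge2$. These notions are translation invariant because $\sum m_j=1$.

\begin{lemma}\label{riesz}
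Let $x\in A^k$ be isolated. Then the $x_j$ are distinct, and for every $\theta\in\T^k$ there is a trigonometric polynomial $R_\theta$ with $\|R_\theta\|_1\le1$ such that
$$\hat R_\theta(x_j)=\frac{k}{k+1}\,e(\theta_j),\qquad \hat R_\theta(n)=0\quad\text{for } n\in A\setminus\{x_1,\dots,x_k\}.$$
\end{lemma}

\begin{proof}
If $x_i=x_j$ with $i\ne j$, then $(2\be_i-\be_j)\cdot x\in A$, which is excluded. Next, there is no $m\ne0$ with $\max|m_j|\le k$, $\sum m_j=0$ and $m\cdot x=0$. Indeed, given such an $m$, choose $j$ with $m_j<0$. Then $m+\be_j\in F_k$ and $(m+\be_j)\cdot x=x_j\in A$. Hence $m+\be_j=\be_i$ with $x_i=x_j$, so $i=j$ and $m=0$.

Let $\Phi(t)=\sum_{|l|\le k}\big(1-\frac{|l|}{k+1}\big)e(lt)$ be the Fej\'er kernel, and put $\kappa(m)=\prod_j\hat\Phi(m_j)$. The function
$$P(t,s)=\prod_{j=1}^k\Phi(x_jt+s+\theta_j)$$
is non-negative, and by the previous paragraph its integral over $\T^2$ is $1$. Therefore
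$$R_\theta(t)=\int_\T P(t,s)e(-s)\,ds=\sum_{m\in F_k}\kappa(m)\,e(m\cdot\theta)\,e\big((m\cdot x)t\big)$$
has the required properties.
\end{proof}

\begin{lemma}\label{notconnected}
Suppose that $A$ is not connected. Then for all $k\ge 2$ and $\eps>0$ there are distinct $x_1,\dots,x_k\in A$ satisfying \eqref{bohrineq}. Moreover, some sequence in $\bigcap_{p>1}\ell^p(A)$ is not dominated by the Fourier coefficients of any $f\in L_A^\infty$, and both conditions of Corollary \ref{multipliers} fail.
\end{lemma}

\begin{proof}
Let $x$ be an isolated $k$-tuple and $f\in L^\infty_A$. Integrating $f$ against $\overline{R_\theta}$ with a suitable $\theta$ gives
\begin{equation}\label{l1}
\sum_{j=1}^k|\hat f(x_j)|\le\Big(1+\frac1k\Big)\|f\|_\infty .
\end{equation}
Taking $k$ large and discarding some of the points proves \eqref{bohrineq}.

Let $S_j$ be the set of entries of an isolated $2^j$-tuple. The sequence $a=\sum_{j\ge1}j2^{-j}1_{S_j}$ belongs to $\ell^p(A)$ for every $p>1$. If $f\in L_A^\infty$ and $|\hat f|\ge a$, then \eqref{l1} gives $j\le2\|f\|_\infty$ for all $j$, which is absurd.

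If $M$ is a multiplier as in (a), with symbol $\sigma$, then
$$MR_\theta(t)=\frac{k}{k+1}\sum_{j=1}^k\sigma(x_j)e(\theta_j+x_jt).$$
Khinchin's inequality gives $\int_{\T^k}\|MR_\theta\|_p^p\,d\theta\ge c_pk^{p/2}$. Since $\|R_\theta\|_1\le1$ and $k$ is arbitrary, $M$ cannot be bounded. Finally, by \eqref{l1} the characters $e(x_jt)$ span uniformly complemented copies of $\ell^1_k$ in $C_A$. So the dual contains the spaces $\ell^\infty_k$ uniformly, and (b) fails.
\end{proof}

The main work is in the next two propositions.

\begin{proposition}\label{density}
Every infinite connected set has positive upper Banach density.
\end{proposition}

\begin{proposition}\label{rotation}
Let $A$ be connected and let $\mu$ be an ergodic measure on $X_A$. Then $\mu$ has the form described in Theorem \ref{structure}.
\end{proposition}

Let us deduce from them that \emph{every infinite connected set $A$ is piecewise Bohr}. Put $H=\{\xi\in X_A:\xi(0)=1\}$. Averaging the translates of $1_A$ over intervals that realize $d^*(A)>0$, we obtain in the limit an invariant measure giving $H$ positive mass. One of its ergodic components $\mu$ does the same. By Proposition \ref{rotation}, there is $z\in W$ such that the sequence $\xi(n)=1_W(z+n\alpha)$ belongs to $X_A$. The characters of $Z$ generate its topology, so there are $\alpha_1,\dots,\alpha_r\in\T$ and $0<\eps\le\frac14$ such that $\xi=1$ on
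$$B=\{n:\|n\alpha_i\|<2\eps,\ i=1,\dots,r\}.$$
Since $\xi\in X_A$, for each $L$ there is $t_L\in\Z$ with $t_L+(B\cap[-L,L])\subset A$. By compactness of $\T^r$, there are $n_0\in\Z$ and an infinite set $\mathcal L\subset\N$ such that $\|(t_L-n_0)\alpha_i\|<\eps$ for all $i$ and all $L\in\mathcal L$. Then $A$ contains the intersection of the Bohr set \eqref{bohrset} with the thick set $\bigcup_{L\in\mathcal L}[t_L-L,t_L+L]$, as claimed.

Together with Lemma \ref{notconnected}, this proves Theorem \ref{main} and the implication (i)$\Rightarrow$(ii) of Theorem \ref{characterization}. Theorem \ref{structure} and Corollary \ref{multipliers} follow as well, because the sets in those statements are connected. The assertion about entropy follows from the variational principle, since factors of rotations have entropy zero.

\section{Proof of Proposition \ref{density}}\label{sec3}

Let $A$ be infinite and $k$-connected, and write $A_N=A\cap[-N,N]$. We use two standard results; see \cite{TV}. The Balog--Szemer\'edi--Gowers theorem says that if a finite set $S\subset\Z$ contains at least $|S|^3/M$ solutions of $a+b=c+d$, then there is $B\subset S$ with $|S|\le C|B|$ and $|B+B|\le C|B|$, where $C$ depends only on $M$. The Pl\"unnecke--Ruzsa inequality then gives $|3B-2B|\le C^5|B|$, where $jB$ denotes the $j$-fold sumset.

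\medskip
\textbf{Step 1. Sets of small doubling.}
There are infinitely many $N$ with
$$0<|A_{k^2N}|\le k^4|A_N|.$$
Otherwise, for some $N_0$ we would have $k^{4j}\le|A_{k^{2j}N_0}|\le 2k^{2j}N_0+1$ for all $j$. Fix such an $N$ and set
$$\varphi(t)=\sum_{n\in A_N}e(nt),\qquad\psi(t)=\sum_{n\in A_{k^2N}}e(nt).$$
For every $x\in (A_N)^k$ there is $m\in F_k^*$ with $m\cdot x\in A_{k^2N}$. Hence a single $m$ serves for at least $|A_N|^k/|F_k|$ tuples. This $m$ has two non-zero entries, so H\"older's inequality gives
$$\frac{|A_N|^k}{|F_k|}\le\int_\T\prod_{j=1}^k\varphi(m_jt)\,\overline{\psi(t)}\,dt\le|A_N|^{k-2}\|\varphi\|_4^2\|\psi\|_2\le k^2|A_N|^{k-3/2}\|\varphi\|_4^2 .$$
Thus $\|\varphi\|_4^4$, the number of solutions of $a+b=c+d$ in $A_N$, is at least $|A_N|^3/(k^4|F_k|^2)$. We obtain, for infinitely many $N$, sets $B_N\subset A_N$ with
\begin{equation}\label{doubling}
|A_{k^2N}|\le K|B_N|,\qquad|3B_N-2B_N|\le K|B_N|,
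\end{equation}
where $K$ depends only on $k$. In particular, $|B_N|\to\infty$.

By a diagonal argument, we restrict $N$ to a subsequence along which two things hold. First, each integer either lies in $B_N-B_N$ for all large $N$ or lies outside it for all large $N$. Second, the limits
$$p(q,d)=\lim_N\frac{|\{x\in B_N:\ qx+d\in A\}|}{|B_N|},\qquad q,d\in\Z,$$
exist. Let $\Lambda$ be the set of integers that lie in $B_N-B_N$ for all large $N$. It is symmetric and contains $0$.

\medskip
\textbf{Step 2. The set $\Lambda$ is infinite.}
Suppose that $\Lambda$ is finite. Fix $q$ with $1\le|q|\le k$ and a finite set $D\subset\Z$. If $qx+d=qx'+d'$ with $x,x'\in B_N$ and $d,d'\in D$, then $x-x'$ lies both in $B_N-B_N$ and in the fixed finite set $(D-D)/q$. For large $N$ this forces $x-x'\in\Lambda$. Hence, for large $N$, the map $(x,d)\mapsto qx+d$ is at most $|\Lambda|$-to-one on $B_N\times D$, and it takes values in $[-k^2N,k^2N]$. By \eqref{doubling},
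$$\sum_{d\in D}p(q,d)\le K|\Lambda|.$$
Since $D$ is arbitrary, there is $R\ge1$ such that
\begin{equation}\label{smallp}
p(q,d)<\frac1{2|F_k|}\qquad\text{for } 1\le|q|\le k,\quad |d|\ge R.
\end{equation}

We now choose $x_1,\dots,x_k\in A$ successively so that
\begin{equation}\label{growth}
|x_j|\ge R+k\sum_{i<j}|x_i|
\end{equation}
and so that $m\cdot x\notin A$ for every $m\in F_k^*$ whose last non-zero entry is $m_j$. Suppose that $x_1,\dots,x_{j-1}$ have been chosen. For each such $m$, the sum $d=\sum_{i<j}m_ix_i$ has a non-zero coefficient, so $|d|\ge R$ by \eqref{growth}. By \eqref{smallp}, for large $N$ at least half of the elements $x_j\in B_N$ satisfy $m_jx_j+d\notin A$ for all these $m$ simultaneously. As $|B_N|\to\infty$, one of them satisfies \eqref{growth}. The resulting tuple is isolated, a contradiction.

\medskip
\textbf{Step 3. The set $\Lambda$ has bounded gaps.}
Let $G\subset\Lambda+\Lambda$ be a finite set such that $g-g'\notin\Lambda$ for distinct $g,g'\in G$. For large $N$ the sets $g+B_N$, $g\in G$, are disjoint subsets of $3B_N-2B_N$. Thus $|G|\le K$. Taking $G$ maximal, we get
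$$\Lambda+\Lambda\subset\Lambda+G.$$
By Step 2 there is $h\in\Lambda$ with $h>\max_{g\in G}|g|$. For every $n\in\Lambda$ there is $g\in G$ with $n+h-g\in\Lambda$, and $0<h-g<2h$. Starting from $0$, we see that $\Lambda_L=\Lambda\cap[0,L)$ has at least $L/(2h)$ elements for every $L\in\N$.

\medskip
\textbf{Step 4. Return to $A$.}
Fix $L$. For large $N$ we have $B_N+\Lambda_L\subset3B_N-2B_N$, so this sumset has at most $K|B_N|$ elements. Some integer $y$ therefore has at least $|\Lambda_L|/K$ representations $y=x+n$ with $x\in B_N$ and $n\in\Lambda_L$. It follows that
$$|A\cap(y-L,y]|\ge\frac{L}{2hK}.$$
Since $h$ and $K$ do not depend on $L$, we conclude that $d^*(A)>0$. \qed

\section{Proof of Proposition \ref{rotation}}\label{sec4}

Let $A$ be $k$-connected, let $\mu$ be ergodic on $X_A$, and let $H=\{\xi:\xi(0)=1\}$. On every finite window, a point of $X_A$ agrees with a translate of $1_A$. Hence
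\begin{equation}\label{forbidden}
\bigcap_{j=1}^kT^{-x_j}H\ \cap\bigcap_{m\in F_k^*}T^{-m\cdot x}(X_A\setminus H)=\emptyset\qquad\text{for all } x\in\Z^k.
\end{equation}
This is the only property of $A$ that we use.

\medskip
\textbf{Step 0. Results from ergodic theory.}
Put $v_j=(2k+1)^j$, so that the numbers $m\cdot v$, $m\in F_k$, are distinct. Fix $\ell\ge k$ such that they all lie in $[-\ell,\ell]$. For a family $g=(g_c)_{|c|\le\ell}$ of bounded functions on an ergodic system, set
$$I(g)=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\int\prod_{c=-\ell}^{\ell}g_c\circ T^{cn}.$$
Recall that an $s$-step nilsystem is a translation $y\mapsto\tau y$ on $G/\Gamma$, where $G$ is a nilpotent Lie group of step at most $s$ and $\Gamma$ is a cocompact lattice. For a minimal nilsystem we may and do assume that $G$ is generated by $\tau$ and its identity component. We use the following published results.

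\begin{enumerate}[(E1)]
\item The limit $I(g)$ exists. The system $(X_A,\mu,T)$ has an increasing sequence of factors $\mathcal Z_1\subset\mathcal Z_2\subset\cdots$, and $I(g)$ does not change if each $g_c$ is replaced by its conditional expectation on $\mathcal Z_{2\ell}$ \cite[Theorem 1.1 and Section 12]{HK}.

\item The factor $\mathcal Z_s$ is isomorphic to a system $(Y,\nu,T)$, where $(Y,T)$ is a topological inverse limit of a sequence of minimal $s$-step nilsystems $Y_i=G_i/\Gamma_i$. Thus $(Y,T)$ is minimal, and its unique invariant measure $\nu$ has full support. If $s=1$, it is a rotation of a compact metrizable abelian group. If $s\ge2$, a compact \emph{connected} abelian group $U$ acts continuously on $Y$ and commutes with $T$. Each $u\in U$ acts on each $Y_i$ as a translation by an element of $[G_i,G_i]$, and the $U$-invariant functions are $\mathcal Z_{s-1}$-measurable. (The group $U$ is the inverse limit of the tori given by the $s$-th terms of the lower central series of the $G_i$.) See \cite[Sections 9 and 10]{HK}, \cite{HKbook}, and \cite{HKM} for the topological model.

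\item On a minimal nilsystem $G/\Gamma$, the form $I(g)$ is the integral of $\prod_c g_c(y_c)$ with respect to the Haar measure of the Hall--Petresco nilmanifold. This measure is invariant under $(y_c)\mapsto(ay_c)$ for $a\in G$, and under $(y_c)\mapsto(a^{c^2}y_c)$ for $a\in[G,G]$. See \cite{Ziegler} and \cite[Section 5]{BHK}.

\item If $Q$ has positive measure, then $I(1_Q,\dots,1_Q)>0$. This is Furstenberg's multiple recurrence theorem \cite{Furstenberg}.
\end{enumerate}

In Steps 1--3, $Y$ is the model of $\mathcal Z_s$ for some $s\ge1$, and $\pi:X_A\to Y$ is the factor map.

\medskip
\textbf{Step 1. Continuity of dual functions.}
\emph{Fix an index $j$ and bounded measurable functions $g_c$, $c\ne j$, on $Y$. Then there is a continuous function $D$ on $Y$ such that $I(g)=\int g_jD\,d\nu$ for all bounded measurable $g_j$.} A statement of this type for cubes appears in \cite{HKM}.

Let $h\ge0$ be bounded, let $q\ne0$, and put $\bar h=\lim\frac1N\sum_{n\le N}h\circ T^{qn}$. The function $\sum_{r=0}^{|q|-1}\bar h\circ T^r$ is $T$-invariant, so it equals $|q|\int h$. Thus $\bar h\le|q|\int h$. Taking $h=|g_c|$ and $q=c-j$, we get
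$$|I(g)|\le2\ell\,\|g_j\|_1\|g_c\|_1\prod_{c'\ne c,j}\|g_{c'}\|_\infty\qquad\text{for every } c\ne j.$$
Hence $D$ exists as an element of $L^\infty(\nu)$. Moreover, if the $g_c$ are approximated in $L^1$ by uniformly bounded functions, then $D$ is approximated in $L^\infty$. Since $C(Y)$ is closed in $L^\infty(\nu)$, we may assume that all $g_c$, $c\neq j$, are continuous functions on one nilmanifold $Y_i=G/\Gamma$.

In this case $D$ is the weak limit of $\frac1N\sum_{n\le N}\prod_{c\ne j}g_c\circ T^{(c-j)n}$, so it is a function on $Y_i$. By (E3), for $a\in G$ the function associated with the translates $g_c(a\,\cdot)$ is $D(a\,\cdot)$. Therefore $a\mapsto D(a\,\cdot)$ is continuous from $G$ to $L^\infty$. Consequently $D$ is the limit in $L^\infty$ of the functions $y\mapsto\int_G\phi(a)D(ay)\,da$, where $\phi$ runs through a continuous compactly supported approximate identity. These functions are continuous, and the claim follows.

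\medskip
\textbf{Step 2. The window is open.}
\emph{Let $f:Y\to[0,1]$ be measurable and suppose that $I(g)=0$ for the family}
\begin{equation}\label{family}
g_{v_j}=f\quad(1\le j\le k),\qquad g_{m\cdot v}=1-f\quad(m\in F_k^*),\qquad g_c=1\quad\text{otherwise}.
\end{equation}
\emph{Then $f=1_W$ almost everywhere for an open set $W$ with $\nu(\partial W)=0$.}

Let $K_1$ and $K_0$ be the closed supports of the measures $f\nu$ and $(1-f)\nu$, and let $Q=K_0\cap K_1$. Suppose that $\nu(Q)>0$. Then $I(1_Q,\dots,1_Q)>0$ by (E4). We replace the entries one at a time by those of \eqref{family} and check that $I$ stays positive.

Assume that all $g_c$ are non-negative, $g_j=1_Q$ and $I(g)>0$. The continuous function $D$ from Step 1 is non-negative and satisfies $\int_QD\,d\nu>0$. So it is positive on a neighbourhood of some point of $Q$. That neighbourhood has positive mass for each of $f\nu$, $(1-f)\nu$ and $\nu$. Hence $I$ remains positive when $g_j$ is replaced by $f$, by $1-f$ or by $1$. After $2\ell+1$ replacements we contradict the hypothesis.

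Thus $\nu(Q)=0$. Put $W=Y\setminus K_0$. Almost everywhere, $f=1$ on $W$ and $f=0$ on $Y\setminus K_1$, and these two sets cover $Y\setminus Q$. So $f=1_W$ almost everywhere. As $\nu$ has full support, $K_1=\overline W$ and $\partial W=Q$.

\medskip
\textbf{Step 3. Lowering the step.}
\emph{Let $s\ge2$, and suppose that $H=\pi^{-1}W$ up to a null set, with $W\subset Y$ open and $\nu(\partial W)=0$. Then $H$ is $\mathcal Z_{s-1}$-measurable.}

Let $\lambda$ be the weak limit of the averages over $n\le N$ of the images of $\nu$ under $y\mapsto(T^{cn}y)_{|c|\le\ell}$. It is a probability measure on $Y^{2\ell+1}$ with all marginals equal to $\nu$, so $I(g)=\int\prod_c g_c(y_c)\,d\lambda$ for all bounded measurable $g_c$. Fix $y\in Y$ and $u\in U$. Applying (E4) to the neighbourhoods of $y$, we see that $(y,\dots,y)\in\supp\lambda$. By (E2) and (E3), $\lambda$ is invariant under $(y_c)\mapsto(u^{c^2}y_c)$, as this can be checked on each $Y_i$. Hence $(u^{c^2}y)_c\in\supp\lambda$.

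Every point of $\supp\lambda$ is a limit of points $(T^{cn}y')_c$, and the orbit of $y$ is dense. So there are integers $a_r,n_r$ with $T^{a_r+cn_r}y\to u^{c^2}y$ for all $|c|\le\ell$. Since $u$ is continuous and commutes with $T$,
\begin{equation}\label{quadratic}
\lim_{r\to\infty}T^{a_r+cn_r}u^by=u^{b+c^2}y\qquad\text{for all } b\in\Z,\ |c|\le\ell.
\end{equation}
Given $r_1,\dots,r_k$, put $x_j=n_{r_j}+a_{r_1}+\dots+a_{r_k}$. For $m\in F_k$ we then have $m\cdot x=\sum_j(a_{r_j}+m_jn_{r_j})$. Applying \eqref{quadratic} $k$ times gives
\begin{equation}\label{squares}
\lim_{r_k\to\infty}\cdots\lim_{r_1\to\infty}T^{m\cdot x}y=u^{m_1^2+\dots+m_k^2}\,y,\qquad m\in F_k.
\end{equation}
The exponent equals $1$ for $m=\be_j$, and lies between $2$ and $k^3$ for $m\in F_k^*$.

Let $V=Y\setminus\overline W$. Suppose that $uy\in W$ and $u^by\in V$ for $2\le b\le k^3$. By \eqref{squares}, for a suitable $x$ the open set
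$$\bigcap_{j=1}^kT^{-x_j}W\ \cap\bigcap_{m\in F_k^*}T^{-m\cdot x}V$$
contains $y$. It therefore has positive measure, contrary to \eqref{forbidden}. Replacing $y$ by $u^{-1}y$, we conclude that for every $u\in U$ the open set $\bigcap_{b=1}^{k^3}u^{-b}V$ is disjoint from $W$, and hence from $\overline W$. In other words,
\begin{equation}\label{extrapolation}
uy,\ u^2y,\ \dots,\ u^{k^3}y\in V\quad\Longrightarrow\quad y\in V.
\end{equation}

Now let $(u_t)_{t\in\R}$ be a continuous one-parameter subgroup of $U$ and let $y\in V$. The set $J=\{t:u_ty\in V\}$ is open and contains $0$. If a component of $J$ had a finite endpoint $t_0$, we could apply \eqref{extrapolation} to the point $u_{t_0}y$ and to $u=u_\delta$, with $\delta$ small and of the appropriate sign. This would give $t_0\in J$, which is impossible. So $J=\R$.

Thus $V$, and with it $\overline W$, is invariant under every one-parameter subgroup of $U$. These subgroups generate a dense subgroup, since $U$ is a compact connected abelian group \cite[(25.20)]{HR}. The closed set $\overline W$ is therefore $U$-invariant. As $\nu(\partial W)=0$, the claim follows from (E2).

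\medskip
\textbf{Step 4. Conclusion.}
By \eqref{forbidden} with $x=nv$, the family \eqref{family} built from $1_H$ on $X_A$ has $I(g)=0$. Take $s=2\ell$ and write $\mathbb E(1_H\mid\mathcal Z_s)=f\circ\pi$. By (E1), Step 2 applies to $f$, so $f=1_W$. If the conditional expectation of an indicator function takes only the values $0$ and $1$, it equals that indicator function. Hence $H=\pi^{-1}W$ up to a null set, and by Step 3 the set $H$ is $\mathcal Z_{s-1}$-measurable.

Now $1_H$ is itself a function on the model of $\mathcal Z_{s-1}$, and it satisfies the hypothesis of Step 2 there. We repeat Steps 2 and 3 until we reach $s=1$, and apply Step 2 once more. Then $Y=Z$ is a compact abelian group, $T$ is the rotation by some $\alpha$, and $H=\pi^{-1}W$ up to a null set, where $W$ is open with null boundary. For $\mu$-almost every $\xi$,
$$\xi(n)=1_H(T^n\xi)=1_W(\pi(\xi)+n\alpha)\qquad\text{for all } n\in\Z .$$
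This proves the proposition. \qed

\section{Sharpness}\label{sec5}

\subsection{Proof of the implication (ii)$\Rightarrow$(i) in Theorem \ref{characterization}}
Let $E$ be piecewise Bohr. After a reflection if necessary, $E$ contains $A=B\cap\bigcup_lI_l$, where $B$ is the Bohr set \eqref{bohrset} and the $I_l$ are intervals of positive integers such that both $\min I_l$ and $|I_l|$ exceed $10\max I_{l-1}$. The set $A$ is infinite. We show that it violates (ii).

We first check that $A$ is connected. For $n\in B$ let $\theta_i(n)\in(-\eps,\eps)$ be the representative of $(n-n_0)\alpha_i$. Note that if $x_j\in B$, then
\begin{equation}\label{lift}
\sum_jm_j=1\ \text{ and }\ \Big|\sum_jm_j\theta_i(x_j)\Big|<\eps\ \text{ for all } i\quad\Longrightarrow\quad\sum_jm_jx_j\in B.
\end{equation}
By Ramsey's theorem for triples, if $k$ is large, any $k$ distinct elements of $A$ include $x_1<\dots<x_5$ with the following properties. They lie either in a single $I_l$ or in five different ones. For each $i$, the sequence $\theta_i(x_j)$ is monotone, and so is the sequence of gaps $\gamma_j=|\theta_i(x_{j+1})-\theta_i(x_j)|$. Consider
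$$y=x_4+x_1-x_2,\qquad y'=x_4+x_1-2x_2+x_3.$$
If $\theta_i(x_j)$ is non-decreasing, the corresponding combinations of the $\theta_i(x_j)$ are $\theta_i(x_4)-\gamma_1$ and $\theta_i(x_4)+\gamma_2-\gamma_1$. Both lie between $\theta_i(x_1)$ and $\theta_i(x_5)$, because $\gamma_2-\gamma_1\le\gamma_4$. The non-increasing case is symmetric. So $y,y'\in B$ by \eqref{lift}. If the five points lie in one interval, then so does $y$. Otherwise $y<x_4<y'$ and $y'-y<x_3$, so the interval containing $x_4$ contains $y$ or $y'$. Thus $A$ is $k$-connected.

Next, for $m\in F_k^*$ and unimodular $w_1,\dots,w_k$, put $p_m(w)=\sum_jw_j-\eta w^m$. We claim that $|p_m|\le k-\eta/2$ for a suitable $\eta=\eta(k)>0$. By homogeneity we may assume that $S=\sum w_j\ge0$. Choose $0<\delta<1$ so that $S>k-\delta$ implies $|1-w^m|\le\frac12$ for all $m\in F_k^*$, and let $\eta=\delta/2$. If $S>k-\delta$, then $|p_m|\le S-\eta+\eta/2$. Otherwise $|p_m|\le k-\delta+\eta$. The claim follows.

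Given distinct $x_1,\dots,x_k\in A$, choose $m\in F_k^*$ with $m\cdot x\in A$. The functions
$$f_w(t)=p_m\big(w_1e(x_1t),\dots,w_ke(x_kt)\big)$$
belong to $C_A$ and have norm at most $k-\eta/2$. The mean of $\sum_j\overline{w_j}\hat f_w(x_j)$ over $w$ equals $k$. So \eqref{bohrineq} fails for this $k$ and every choice of the $x_j$, once the constant in it is less than $k/(k-\eta/2)$. \qed

\subsection{Proof of Proposition \ref{examples}}
We use a version of the iteration in \cite{DKK}.

\begin{lemma}\label{iteration}
Suppose there is $C\ge1$ with the following property. For every $\lambda\ge1$ and every finitely supported sequence $a$ on $A$ with $\|a\|_2\le1$, there are $f,g\in C_A$ with
$$|\hat g|=|a|,\qquad\|f\|_\infty\le C\lambda^3,\qquad\|f-g\|_2\le C/\lambda.$$
Then $A$ is massive.
\end{lemma}

\begin{proof}
Any $a\in\ell^2(A)$ splits into pieces with disjoint finite supports whose norms add up to at most $2\|a\|_2$. So the hypothesis holds for every $a$, with $g\in L^2$ and with $2C\|a\|_2$ in place of $C$.

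Let $a\ge0$, $t_j=1+2^{-j}$ and $h_0=0$. Given $h_j\in C_A$, let $S_j=\{n\in A:|\hat h_j(n)|<t_ja_n\}$ and $\rho_j=\|a1_{S_j}\|_2$. Apply the hypothesis to $4a1_{S_j}$ with $\lambda_j=2^{j+8}C$ to get $f_j$ and $g_j$, and put $h_{j+1}=h_j+f_j$. We have $|\hat h_j+\hat g_j|\ge t_ja$ on $A$. Hence $|\hat f_j-\hat g_j|\ge2^{-j-1}a$ on $S_{j+1}$, and
$$\rho_{j+1}\le2^{j+1}\cdot8C\rho_j/\lambda_j=\rho_j/16.$$
Therefore $\|f_j\|_\infty\le8C\lambda_j^3\rho_j=O(2^{-j})$, and $h_j$ converges to some $h\in C_A$. Since $\rho_j\to0$, each $n$ belongs to only finitely many $S_j$. So $|\hat h|\ge a$.
\end{proof}

Below we write $z=e(t)$, and $a$ and $\lambda$ are as in the lemma.

\medskip
\textbf{Bohr sets of rank one.} We use the Rudin--Shapiro recursion, in the manner of Fournier's work on totally ordered spectra \cite{Fournier}. List the support of $a$ as $n_1,\dots,n_J$ so that $\theta_1(n_j)$ is non-decreasing. Let $u_j=\pm a_{n_j}z^{n_j}/\lambda$ with independent random signs, and set $P_0=0$, $Q_0=1$,
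$$P_j=P_{j-1}+u_j\overline{Q_{j-1}},\qquad Q_j=Q_{j-1}-u_j\overline{P_{j-1}}.$$
Then $|P_J|^2+|Q_J|^2=\prod_j(1+|u_j|^2)\le3$. The polynomial $P_J$ is a signed sum of the products $u_{j_1}\overline{u_{j_2}}u_{j_3}\cdots u_{j_r}$, where $r$ is odd and $j_1>\dots>j_r$. Their frequencies lie in the Bohr set by \eqref{lift}. Since distinct products of signs are orthogonal,
$$\mathbb E\Big\|P_J-\sum_ju_j\Big\|_2^2\le\sum_{r\ge3}\frac{\lambda^{-2r}}{r!}\le\lambda^{-6}.$$
For some choice of signs, Lemma \ref{iteration} applies with $f=\lambda P_J$ and $g=\lambda\sum u_j$.

\medskip
\textbf{Subsets of thick sets.} After a reflection if necessary, a thick set contains a set
$$A=\bigcup_{l\ge1}[n_l,N_l],\qquad N_l=n_l+4L_l,\quad L_l=2N_{l-1},\quad n_l>N_{l-1},\quad N_0=1.$$
We may choose $n_l$ as large as we like after $L_l$ is fixed, so the counting function of $A$ can grow arbitrarily slowly. To verify the hypothesis of Lemma \ref{iteration}, we split $a$ into two parts, supported on the left and on the right halves of the intervals. We treat the left halves. For the right halves one replaces $z^{n_l}$ by $z^{N_l}$ and takes $p_l,q_l,Q_l$ below to be polynomials in $\bar z$.

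Let $\sigma_l$ be the $\ell^2$-norm of $a$ on $[n_l,n_l+2L_l]$. Choose signs so that $p_l=\sum_{n=0}^{2L_l}\pm a_{n_l+n}z^n$ satisfies $\|p_l\|_4\le2\sigma_l$. If $\sigma_l=0$, put $q_l=0$. Otherwise let $h$ be the analytic function with $\re h=\log^+(|p_l|/(\lambda\sigma_l))$ on the circle and $h(0)$ real. By M.~Riesz's theorem, $\|1-e^{-h}\|_4\le\|h\|_4\le C/\lambda$. Let $q_l$ be the de la Vall\'ee Poussin mean of $p_le^{-h}$ that preserves the frequencies up to $2L_l$ and removes those beyond $3L_l$. Its spectrum lies in $[0,3L_l]$, and
$$\|q_l\|_\infty\le5\lambda\sigma_l,\qquad\|q_l-p_l\|_2\le2C\sigma_l/\lambda.$$
Put $u_l=\epsilon_lz^{n_l}q_l/(20\lambda^3)$, with signs $\epsilon_l$ to be chosen. Then $\|u_l\|_\infty\le\tau_l:=\sigma_l/(4\lambda^2)\le\frac14$.

Let $P_0=0$. Suppose that $P_{l-1}$ has spectrum in $A\cap[1,N_{l-1}]$ and that $|P_{l-1}|<1$. Let $Q_l$ be the square of the Fej\'er--Riesz factor of $1-|P_{l-1}|^2$. It is a polynomial in $z$ of degree at most $L_l$ with
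$$|Q_l|=1-|P_{l-1}|^2,\qquad \hat Q_l(0)=\exp\int_\T\log|Q_l|.$$
Set $P_l=P_{l-1}+u_lQ_l$. The new term has spectrum in $[n_l,N_l]$, and $1-|P_l|^2=|Q_l|(1-w_l)$, where
$$w_l=2\re\big(u_l\overline{P_{l-1}}\,Q_l/|Q_l|\big)+|u_l|^2|Q_l|.$$
Since $|w_l|\le\frac94\tau_l\le\frac9{16}$, we have $|P_l|<1$. Choose $\epsilon_l$ so that the first term of $w_l$ has non-positive integral. As $\log(1-w)\ge-w-w^2$ for $|w|\le\frac9{16}$, we get $\int\log(1-w_l)\ge-7\tau_l^2$. Hence, for every $l$,
$$\hat Q_l(0)\ge\exp\Big(-7\sum_i\tau_i^2\Big)\ge1-\frac1{2\lambda^4},\qquad\|1-Q_l\|_2^2\le2-2\hat Q_l(0)\le\lambda^{-4}.$$
For $J$ so large that the support of $a$ lies in $[1,N_J]$, take
$$f=20\lambda^3P_J=\sum_{l\le J}\epsilon_lz^{n_l}q_lQ_l,\qquad g=\sum_{l\le J}\epsilon_lz^{n_l}p_l.$$
Then $\|f\|_\infty\le20\lambda^3$ and $\|q_lQ_l-p_l\|_2\le(5+2C)\sigma_l/\lambda$. The summands have disjoint spectra, so $\|f-g\|_2\le(5+2C)/\lambda$, as required. \qed

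\subsection{A remaining question}
Theorems \ref{main} and \ref{structure} give necessary conditions and do not characterize massive sets. The set $\bigcup_{n\ge20}[2^n-n,2^n+n]$ satisfies both conclusions, yet it is not massive by \cite{KST}. One may instead ask which sets \emph{contain} an infinite massive set. Theorem \ref{main} shows that they are piecewise Bohr, and Proposition \ref{examples} gives the converse in two basic cases. The general converse is not decided here.

\begin{problem}
Does every piecewise Bohr set contain an infinite massive set?
\end{problem}

Near a corner of its window, a Bohr set of large rank looks like an orthant. So this problem is related to the coefficient problem for the polydisc algebras, whose two-dimensional case was solved in \cite{K1}.

\end{document}
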